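# A SHORT PROOF OF THE LIMIT THEOREM FOR RENEWALS WITH EXPONENTIALLY INCREASING LIFETIMES

Claude

*Autonomous unpublished manuscript*

Dennert and Grübel found the limit laws along subsequences for a renewal process whose lifetimes grow exponentially in distribution. We derive their theorem from a one-step inequality for Laplace transforms, without coupling, uniform integrability or a probability metric. For the insertion depth in digital search trees, a separate elementary argument improves their total variation rate from $o(n^{-\gamma})$, $\gamma<1$, to the optimal $O(1/n)$.

**1. Introduction.** Consider independent lifetimes $Y_1,Y_2,\ldots\ge0$, with renewal times and renewal counts

$$S_n:=Y_1+\cdots+Y_n,\qquad N_t:=\sup\{n\in\mathbb N_0:S_n\le t\},$$

where $S_0:=0$. Dennert and Grübel [1, Theorem 2] showed that if $Y_k$ grows like $\alpha^k$ in distribution, then $N_t-\lfloor\log_\alpha t\rfloor$ has a limit law along every sequence $t\to\infty$ on which the fractional part $\{\log_\alpha t\}$ converges. All these laws arise by shifting and rounding a single random variable.

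The purpose of this note is to give a simpler proof of that theorem, with the same hypotheses and conclusion (Section 2). The work lies in the convergence of $\alpha^{-n}S_n$, and our argument for it is as follows. The limiting error in the Laplace transform at $s$ is at most the limiting error at $s/\alpha$. It is also small near the origin, so it vanishes everywhere.

The remaining sections are not needed for this proof. They recover the application to digital search trees (Section 3) and give a short proof of a sharper form of the rate of convergence in [1, Theorem 4] (Section 4).

**2. The limit theorem.** Fix $\alpha>1$. The hypotheses of [1] are that, as $k\to\infty$,

$$(1)\qquad \alpha^{-k}Y_k\to_{\rm distr}Y_\infty,\qquad \alpha^{-k}EY_k\to EY_\infty,$$

with all expectations finite, and that

$$(2)\qquad \text{the law }\mathcal L(Y_\infty)\text{ has no atoms.}$$

With independent copies $Y_{\infty,0},Y_{\infty,1},\ldots$ of $Y_\infty$, put

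$$W_n:=\alpha^{-n}S_n,\qquad S_\infty:=\sum_{k=0}^\infty\alpha^{-k}Y_{\infty,k}.$$

Summing a geometric series gives

$$(3)\qquad EW_n\le C,\quad ES_\infty\le C,\qquad\text{where } C:=\frac{\alpha}{\alpha-1}\sup_k\alpha^{-k}EY_k<\infty.$$

Splitting off one term gives

$$(4)\qquad W_n=\alpha^{-n}Y_n+\alpha^{-1}W_{n-1},\qquad S_\infty=Y_{\infty,0}+\alpha^{-1}S_\infty',$$

where $S'_\infty$ has the law of $S_\infty$ and the two summands in each equation are independent.

We use the continuity theorem in its most basic form [3, Section XIII.1]: for random variables with values in $[0,\infty)$, we have $V_n\to_{\rm distr}V$ if and only if $Ee^{-sV_n}\to Ee^{-sV}$ for all $s>0$. (The "if" part is the Weierstrass approximation theorem, applied to continuous functions of $e^{-V_n}\in[0,1]$.)

LEMMA 1. *Under* (1) *and* (2), $W_n\to_{\rm distr}S_\infty$, *and* $\mathcal L(S_\infty)$ *has no atoms.*

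PROOF. Let $L_n,L,\varphi_n,\varphi$ be the Laplace transforms of $W_n,S_\infty,\alpha^{-n}Y_n,Y_\infty$. By (4), $L_n(s)=\varphi_n(s)L_{n-1}(s/\alpha)$ and $L(s)=\varphi(s)L(s/\alpha)$ for $s>0$. All factors lie in $[0,1]$, so

$$|L_n(s)-L(s)|\le|\varphi_n(s)-\varphi(s)|+|L_{n-1}(s/\alpha)-L(s/\alpha)|.$$

The first term on the right tends to $0$ by (1). Hence $D(s):=\limsup_n|L_n(s)-L(s)|$ satisfies $D(s)\le D(s/\alpha)$. By (3) and $e^{-x}\ge1-x$, both $L_n(s)$ and $L(s)$ lie in $[1-Cs,1]$, so $D(s)\le Cs$. Therefore

$$D(s)\le D(\alpha^{-m}s)\le C\alpha^{-m}s\qquad\text{for all }m\in\mathbb N.$$

Thus $D=0$, which proves the convergence. By (2) and (4), conditioning on $S'_\infty$ gives $P(S_\infty=y)=P(Y_{\infty,0}=y-\alpha^{-1}S_\infty')=0$ for every $y$. □

In particular $0<S_\infty<\infty$ almost surely, and we may define

$$Q_\eta:=\mathcal L(\lfloor-\log_\alpha S_\infty+\eta\rfloor),\qquad0\le\eta\le1.$$

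THEOREM 2 (Dennert and Grübel). *Assume* (1) *and* (2). *If* $t_n\to\infty$ *and* $\{\log_\alpha t_n\}\to\eta\in[0,1]$, *then*

$$N_{t_n}-\lfloor\log_\alpha t_n\rfloor\to_{\rm distr}Q_\eta.$$

PROOF. Fix $j\in\mathbb Z$ and let $m_n:=\lfloor\log_\alpha t_n\rfloor+j$, which is positive for large $n$. Since $\alpha^{m_n}/t_n\to\alpha^{j-\eta}$, Lemma 1 shows that $S_{m_n}/t_n=(\alpha^{m_n}/t_n)W_{m_n}$ converges in distribution to $\alpha^{j-\eta}S_\infty$, which has no atom at $1$. Hence

$$P(N_{t_n}\ge m_n)=P(S_{m_n}/t_n\le1)\to P(\alpha^{j-\eta}S_\infty\le1)=Q_\eta([j,\infty)).\qquad\square$$

The version without subsequences that is noted in [1] follows as it does there. With $d_{\rm TV}(\mu,\nu):=\frac12\sum_{j\in\mathbb Z}|\mu(\{j\})-\nu(\{j\})|$, it reads

$$(5)\qquad\lim_{t\to\infty}d_{\rm TV}\bigl(\mathcal L(N_t-\lfloor\log_\alpha t\rfloor),Q_{\{\log_\alpha t\}}\bigr)=0.$$

Indeed, every sequence $t_n\to\infty$ has a subsequence on which $\{\log_\alpha t_n\}$ tends to some $\eta$. Along it both laws in (5) converge weakly to $Q_\eta$, the second because $Q_\eta([j,\infty))=P(S_\infty\le\alpha^{\eta-j})$ is continuous in $\eta$. On $\mathbb Z$, weak convergence implies convergence in total variation by Scheffé's lemma.

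The passage from Lemma 1 to Theorem 2 is the usual renewal inversion, also used in [1]. The simplification is in the lemma. Its proof in [1] builds a quantile coupling, upgrades (1) to $L^1$-convergence by a uniform integrability theorem, sums the errors with a lemma on weighted averages, and returns to weak convergence through uniformly continuous test functions. The only other proof that we know of is the Wasserstein variant indicated in the same paper. It uses the same coupling and obtains the upgrade from the characterization of Wasserstein convergence. None of these steps occurs above.

The ingredients that replace them are classical. Factorizations of the form $L(s)=\varphi(s)L(s/\alpha)$ appear, for characteristic functions, in Loève's work on limit laws of normed sums [5]. For recursions like (4) with identically distributed input, see Vervaat [8]. Taking the upper limit in a recursive error bound is familiar from the contraction method, as in Rösler [7].

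Convergence in $L^1$ is not hidden in our argument, because the second half of (1) enters only through the bound (3). For example, add $k\alpha^kB_k$ to $Y_k$, where the $B_k$ are Bernoulli variables with mean $1/k$, independent of each other and of the lifetimes. Both proofs remain valid with a larger $C$ and the same $S_\infty$. Yet now $EW_n\to ES_\infty+\alpha/(\alpha-1)$, so no coupling of $W_n$ and $S_\infty$ converges in $L^1$.

**3. Digital search trees.** A digital search tree stores keys from $[0,1]$ in the nodes of an initially empty binary tree. Each key starts at the root, which has depth $0$, moves left or right according to its binary digits, and occupies the first vacant node. Let the keys be independent and uniformly distributed. For a path $\theta\in\{0,1\}^{\mathbb N}$, let $X_n(\theta)$ be the depth of the first vacant node on $\theta$ after $n$ insertions. Its law does not depend on $\theta$, so it is also the law of the insertion depth of key $n+1$.

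If $X_n(\theta)=k$, the next key fills this node exactly when its first $k$ digits agree with $\theta$, which has probability $2^{-k}$. Thus, as observed in [1], $X_n(\theta)=N_n$ for independent lifetimes with $\mathcal L(Y_k)={\rm Geo}(2^{1-k})$. Here ${\rm Geo}(p)$ is the law on $\mathbb N$ that gives mass $(1-p)^n$ to $(n,\infty)$ for each $n\in\mathbb N$. We have $2^{-k}EY_k=1/2$ and $P(2^{-k}Y_k>x)\to e^{-2x}$ for $x>0$. So Theorem 2 and (5) apply, with $\alpha=2$ and $Y_\infty$ exponential with mean $1/2$.

In this example the exact and the limiting distributions are series with the same coefficients. Let

$$a_k:=\prod_{j\in\mathbb N,\ j\ne k}(1-2^{k-j})^{-1},\qquad A:=\sum_{k=1}^\infty|a_k|.$$

Then $0<a_1<\infty$ and $a_{k+1}=a_k/(1-2^k)$, so $A$ is finite; numerically, $A\approx8.26$. For $n\in\mathbb N$ put

$$g_n(p):=(1-p)^n\prod_{i=1}^\infty(1-2^{-i}p)\quad\text{if }0<p\le1,\qquad g_n(p):=0\quad\text{if }p>1.$$

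The infinite product lies between $1-\sum_i2^{-i}p=1-p$ and $1$, so

$$(6)\qquad(1-p)^{n+1}\le g_n(p)\le(1-p)^n\qquad\text{for }0<p\le1.$$

LEMMA 3. *For these lifetimes and all* $n\in\mathbb N$, $m\in\mathbb Z$ *and* $x>0$,

$$P(N_n<m)=\sum_{k=1}^\infty a_k\,g_n(2^{k-m}),\qquad P(S_\infty>x)=\sum_{k=1}^\infty a_k\,e^{-2^kx}.$$

PROOF. For $m\le0$ both sides of the first formula vanish. For $m\ge1$, the summands of $S_m$, in reverse order, are geometric with parameters $p_k:=2^{k-m}$, $1\le k\le m$. The generating function of ${\rm Geo}(p)$ at $z=1/(1+s)$, $s>0$, equals $(1+s/p)^{-1}$. Partial fractions give

$$\prod_{k=1}^m(1+s/p_k)^{-1}=\sum_{k=1}^ma_{m,k}(1+s/p_k)^{-1},$$

where

$$a_{m,k}=\prod_{1\le j\le m,\ j\ne k}(1-2^{k-j})^{-1}=a_k\prod_{i=1}^\infty(1-2^{-i}p_k).$$

Thus $\mathcal L(S_m)=\sum_{k\le m}a_{m,k}{\rm Geo}(p_k)$. Evaluating both sides on $(n,\infty)$ gives the first formula, since $P(N_n<m)=P(S_m>n)$.

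Now take $n=\lfloor2^mx\rfloor$ in that formula and let $m\to\infty$. The left side is $P(W_m>x)$, which tends to $P(S_\infty>x)$ by Lemma 1. On the right, (6) gives $0\le g_n\le1$ and $g_n(2^{k-m})\to e^{-2^kx}$. Dominated convergence yields the second formula. □

These expansions go back, in equivalent forms, to Flajolet [4] for approximate counting and to Louchard [6] for digital search trees. Partial fractions are used for the limit law in [1] as well. Writing $a_{m,k}/a_k$ as an infinite product is a device found in Drmota, Fuchs, Hwang and Neininger [2, Section 2].

**4. The rate of convergence.** We compare the two series in Lemma 3 term by term.

THEOREM 4. *In the setting of Section* 3, *for all* $n\in\mathbb N$,

$$d_{\rm TV}\bigl(\mathcal L(X_n(\theta)-\lfloor\log_2n\rfloor),Q_{\{\log_2n\}}\bigr)\le\frac{6A}{n}.$$

PROOF. Let $h_n(p):=e^{-np}-g_n(p)$. We claim that

$$(7)\qquad0\le h_n(p)\le(p+np^2)e^{-np}\qquad\text{for all }p>0.$$

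This is clear for $p>1$. For $p\le1$, (6) and $e^{\pm p}\ge1\pm p$ give

$$1\ge e^{np}g_n(p)\ge(1-p)(1-p^2)^n\ge1-p-np^2,$$

which proves the claim.

Let $M_n:=\lfloor\log_2(n/S_\infty)\rfloor$. Then $M_n-\lfloor\log_2n\rfloor$ has law $Q_{\{\log_2n\}}$, and $P(M_n<m)=P(S_\infty>n2^{-m})$. By Lemma 3,

$$\Delta_n(m):=P(M_n<m)-P(N_n<m)=\sum_{k=1}^\infty a_kh_n(2^{k-m})\qquad\text{for all }m\in\mathbb Z.$$

The distance in the theorem therefore equals

$$\frac12\sum_{m\in\mathbb Z}|\Delta_n(m+1)-\Delta_n(m)|\le\sum_{m\in\mathbb Z}|\Delta_n(m)|\le A\sum_{i\in\mathbb Z}h_n(2^i).$$

By (7), $h_n(p)\le2\int_{p/2}^p(1+2ny)e^{-ny}\,dy$. Hence the last sum is at most $2\int_0^\infty(1+2ny)e^{-ny}\,dy=6/n$. □

The bound cannot be replaced by $o(1/n)$. To see this, expand $\log g_n(x/n)$ for fixed $x>0$ to obtain

$$nh_n(x/n)\to\psi(x):=(x+x^2/2)e^{-x}.$$

By (7) the left side is bounded uniformly in $n$ and $x$. Thus, for fixed $j\in\mathbb N$,

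$$\lim_{l\to\infty}2^l\Delta_{2^l}(l-j)=\sum_{k=1}^\infty a_k\psi(2^{k+j})\ge a_1\psi(2^{j+1})-A\psi(2^{j+2}),$$

where we used that $\psi$ decreases on $[2,\infty)$. The right side is positive for large $j$, and the distance in Theorem 4 is at least $|\Delta_n(m)|$ for every $m$.

Theorem 4 contains the rate $o(n^{-\gamma})$, $\gamma<1$, which is obtained in [1] from three Kolmogorov–Smirnov estimates and separate tail bounds. For individual probabilities near the center of the distribution, the order $1/n$ was already known. The expected number of external nodes at depth $m$ is $2^mP(X_n(\theta)=m)$, so Theorem 1 of [2], proved by analytic de-Poissonization, approximates $P(X_n(\theta)=m)$ with error $O(2^{-m})$ uniformly in $0\le m\le n$. The real-variable estimate (7) has the advantage that it can be summed over all levels.
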